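# Freezing of the cluster size distribution in a cooled liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern described clusters in a supercooled liquid by rate equations with a self-consistent monomer density and found their steady state. We treat the nonlinear time-dependent equations, for clusters whose surface grows as $j^\alpha$ with $0\le\alpha<1$. For every monotone cooling schedule, we prove that all moments of the size distribution are determined, up to constant factors, by one explicit functional of the thermal history. For slow cooling we prove that the distribution has a unique scaling limit, independent of the initial state and of the surface factors of the small clusters. This gives the exact asymptotics of the glass temperature and the residual entropy. For spherical clusters with unactivated attachment, cooled at the rate $q$, the residual entropy is asymptotically proportional to $[q\ln^2(1/q)]^{1/8}$. The frozen distribution is not the steady state of any temperature.

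## 1. Introduction

A glass retains a memory of how it was made: its transition temperature and its entropy both depend on the cooling rate [1,2]. A theory based on solid-like clusters should therefore predict what happens to the clusters while the temperature is falling. Halpern [3] proposed rate equations for such clusters, with attachment and detachment rates proportional to the surface area. He calculated their steady state and its configurational entropy, and left the time-dependent problem open.

These equations are of the Becker–Döring type, about which much is known at a fixed temperature. Existence and convergence to equilibrium were established by Ball, Carr and Penrose [4], and rates of convergence in [5–7]. Those results concern fixed coefficients, whereas on cooling the equilibrium cluster size and the equilibration time both diverge. The closest isothermal study is that of Neu, Cañizo and Bonilla [8] on rod-like micelles, which correspond to $\alpha=0$. By formal asymptotics they found a stage of diffusive growth, followed by one governed by a mean-field Fokker–Planck equation. Related continuum equations and scaling limits have been treated rigorously in [9,10], again with fixed coefficients.

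Less is known when the temperature changes. Farjoun [11] studied a cooled vapor asymptotically, assuming the classical nucleation rate. For the Ising chain, whose correlations obey linear equations, slow cooling can be solved exactly [12–14]. For nonlinear kinetics one usually relies on the Kibble–Zurek argument, which compares the relaxation time with the time remaining [15]. Priyanka, Chatterjee and Jain [14], for instance, treated the mean-field zero-range process by a scaling ansatz and numerical integration. We know of no earlier proof of a freezing law for the Becker–Döring equations.

In this paper we prove such a law, with no closure or scaling assumption. The exponents agree with the Kibble–Zurek argument. We also obtain bounds for arbitrary cooling schedules, and a characterization of the amplitudes and of the whole frozen distribution. In section 2 we present the rate equations and bound their solutions. The results for slow cooling are given in section 3 and discussed in section 4, and section 5 contains our conclusions. The continuum limit is proved in the Appendix.

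## 2. The rate equations and their solution during cooling

Let $n_j$ be the density of clusters of $j$ molecules and $g_j$ their surface factor. With positive attachment and detachment coefficients $A(t)$ and $R(t)$, the equations of [3] are

$$\frac{dn_j}{dt}=J_{j-1}-J_j\quad(j\ge2),\qquad \frac{dn_1}{dt}=-J_1-\sum_{j\ge1}J_j,\qquad J_j=Ag_jn_1n_j-Rg_{j+1}n_{j+1}. \tag{1}$$

We take the total density of molecules as the unit and assume that

$$\sum_j jn_j=1,\qquad K^{-1}j^\alpha\le g_j\le Kj^\alpha,\qquad 0\le\alpha<1. \tag{2}$$

System 1 of [3] has $g_j=j^{2/3}$. Non-negative solutions exist by the truncation argument of [4], and our results hold for every such solution. In this section $c$ and $C$ denote positive constants depending only on $\alpha$ and $K$, and $X\asymp Y$ means $cY\le X\le CY$. We write $x_\pm=\max(\pm x,0)$ and $\gamma=2-\alpha$.

It is convenient to define

$$\tau=\int_0^tR\,dt',\quad b=\frac{A}{g_1R},\quad f_j=g_jn_j,\quad z=bf_1,\quad \kappa=1-z,\quad N=\sum n_j,\quad F=\sum f_j. \tag{3}$$

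With $f_0=0$, and a dot for $d/d\tau$, equations (1) become

$$\dot n_j=z(f_{j-1}-f_j)+(f_{j+1}-f_j)+\kappa F\delta_{j1},\qquad j\ge1. \tag{4}$$

Summation gives $\dot N=\kappa F-f_1$, that is,

$$\dot N+1/b=\kappa(F+1/b). \tag{5}$$

More generally, let $\phi_0=0$ and $\psi_j=\phi_{j+1}-\phi_j-\phi_1$. If $\psi_j$ is bounded, summation by parts gives

$$\frac{d}{d\tau}\sum\phi_jn_j=\sum\psi_j(zf_j-f_{j+1})=\sum(\psi_j-\psi_{j-1})f_j-\kappa\sum\psi_jf_j. \tag{6}$$

The steady state found in [3] is

$$f_j=z^j/b,\qquad \sum jz^j/g_j=b. \tag{7}$$

By a *cooling schedule* we mean any continuously differentiable, non-decreasing function $b(\tau)\ge1$. We assume that for some $B_0=L_0^\gamma$ with $1\le B_0\le b(0)$,

$$\max_jf_j(0)\le K/B_0,\qquad \sum jn_j(0)\exp\left[K^{-1}(j/L_0)^{1-\alpha}\right]\le K. \tag{8}$$

After enlarging $K$, this holds for a liquid of monomers, with $B_0=1$. It also holds for the steady state with $b=B_0$, since (7) implies $1-z\ge cb^{-1/\gamma}$. A sudden quench corresponds to $B_0<b(0)$.

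The thermal history will enter through

$$B(\tau)=\min\Big\{B_0+\tau,\ \min_{0\le\tau'\le\tau}\big[b(\tau')+\tau-\tau'\big]\Big\},\qquad L=B^{1/\gamma}. \tag{9}$$

Thus $B$ follows $b$ as closely as it can without its slope exceeding unity. We have $1\le B\le b$ and $0\le\dot B\le1$, with $\dot B=1$ wherever $B<b$. Hence, almost everywhere,

$$\dot B/B+1/b\ge1/B. \tag{10}$$

We now show in three steps that $L$ is the typical cluster size.

**Upper bound on the densities.** We use the method of Nash [16] on the level sets of $f_j$. If $0\le v_j\le m$ and $\sum jv_j/g_j\le1$, splitting the sum at $j=m^{-1/\gamma}$ gives

$$\sum v_j/g_j\le Cm^{1/\gamma}. \tag{11}$$

Fix a time $\tau'$ and a level $h\ge1/b(\tau')$. For $\tau\ge\tau'$ put

$$v_j=(f_j-h)_+,\qquad m=\max v_j,\qquad U=\sum v_j^2/g_j.$$

Only finitely many $v_j$ are non-zero, because $f_j\le Kj^{\alpha-1}$.

Multiply (4) by $2v_j$ and sum. By convexity the first term contributes at most $z\sum(v_{j-1}^2-v_j^2)=0$. The last contributes at most zero, because $v_1>0$ implies $\kappa<0$. The second contributes at most $2\sum v_j(v_{j+1}-v_j)$. Therefore, whatever the monomer density,

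$$\dot U\le-D,\qquad D=\sum_{j\ge0}(v_{j+1}-v_j)^2. \tag{12}$$

In particular, a level that is not exceeded at one time is never exceeded later. Applying this to all levels at or above $h$ shows that $m$ is non-increasing.

Let $v_i=m$. By the Cauchy–Schwarz inequality, $v_j\ge m/2$ for $i\le j\le i+m^2/(4D)$. The normalization (2) then gives $cm(m^2/D)^\gamma\le1$, or $D\ge cm^{2+1/\gamma}$. Also $U\le Cm^{1+1/\gamma}$ by (11). With $\theta=\tau-\tau'$ as the time variable, integration of (12) from $\theta/2$ to $\theta$ yields

$$[\theta m(\theta)]^{2+1/\gamma}\le C\left[\tfrac12\theta\, m(\tfrac12\theta)\right]^{1+1/\gamma}.$$

Taking the supremum over a bounded interval $[0,\theta_1]$, we find $\theta m(\theta)\le C$. Thus

$$\max_jf_j(\tau)\le\frac1{b(\tau')}+\frac C{\tau-\tau'},\qquad 0\le\tau'<\tau. \tag{13}$$

If $\tau\ge B(\tau)/2$, choose $\tau'=\tau-B(\tau)/2$, for which $b(\tau')\ge B(\tau)/2$. Otherwise $B_0\ge B(\tau)/2$, and the level $K/B_0$ is never exceeded. In both cases we obtain the first of the bounds

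$$\max f_j\le C/B,\qquad N\le C/L,\qquad F\le CL^{\alpha-1}. \tag{14}$$

The other two follow on splitting the sums at $j=L$.

**Bound on the supersaturation.** Cooling can make $z>1$, and the clusters then drift to larger sizes. To bound the total effect, take the moving level $h=1/b(\tau)$ and let $\Lambda=\sum(f_j-h)_+/g_j$. Sum (4) over those $j$ for which $f_j>h$. By convexity the first two terms again contribute at most zero, and the last contributes exactly $-\kappa_-F$. Hence, almost everywhere,

$$\dot\Lambda\le-\kappa_-F+|\dot h|\sum_{f_j>h}1/g_j\le-\kappa_-F+C|\dot h|\,h^{1/\gamma-1}.$$

Here we used (11) for the sequence equal to $h$ where $f_j>h$ and to zero elsewhere. Since $h$ is monotone and $0\le\Lambda\le N$, integration gives

$$\int_{\tau'}^{\tau}\kappa_-F\,d\tau''\le N(\tau')+Cb(\tau')^{-1/\gamma}\le C/L(\tau'). \tag{15}$$

**Bound on the large clusters.** For a small $\varepsilon\le1/(2K)$, let

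$$\lambda=\varepsilon L^{\alpha-1},\qquad y_j=j^{1-\alpha},\qquad \phi_j=je^{\lambda y_j},\qquad V=\sum\phi_jn_j\ge1.$$

Then $\psi_j=j(e^{\lambda y_{j+1}}-e^{\lambda y_j})+(e^{\lambda y_{j+1}}-e^\lambda)$. From this expression, and from the second derivative of $x\exp(\lambda x^{1-\alpha})$,

$$g_j\psi_j\asymp\lambda\phi_j,\qquad g_j(\psi_j-\psi_{j-1})\le C(\lambda/j+\lambda^2j^{-\alpha})\phi_j. \tag{16}$$

To justify (6) for these weights, first replace $\lambda$ by the constant $L_0^{\alpha-1}/K\ge2\lambda$, and continue $\phi_j$ linearly beyond a cutoff. Then $0\le g_j\psi_j\le C\phi_j$ uniformly in the cutoff. By (6), (8) and Gronwall's inequality this larger moment is locally bounded in time. All the series below therefore converge locally uniformly.

Consider the sum $\sum(\psi_j-\psi_{j-1})f_j$. The terms with $j\le L/\varepsilon$ have $\lambda y_j\le1$ and contribute at most $C\lambda N\le C/B$. By (16) the others contribute at most $C\varepsilon^2V/B$. The time dependence of $\lambda$ adds to $\dot V$ a term that is at most $-c(\dot B/B)(V-1)$, since $Ye^Y\ge e^Y-1$. Consequently

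$$\dot V\le\frac{C+C\varepsilon^2V}{B}-c\frac{\dot B}{B}V-c\lambda\kappa_+V+C\lambda\kappa_-V. \tag{17}$$

By (14), $F+1/b\le C\lambda/\varepsilon$. Jensen's inequality for the probabilities $jn_j$ gives $KF\ge\langle1/y\rangle\ge1/\langle y\rangle\ge\lambda/\ln V$. With (5), these two facts imply

$$\lambda\kappa_+\ge c\varepsilon(\dot N+1/b),\qquad \lambda\kappa_-\le K\kappa_-F\ln V. \tag{18}$$

Insert (18) in (17), use (10), and fix $\varepsilon$ small enough to absorb the term in $\varepsilon^2$. For a suitable constant $c_1>0$, the function $Z=\ln V+c_1N$ then satisfies

$$\dot Z\le(C/V-c)/B+C\kappa_-FZ.$$

Since $N\le1$, the first term is negative whenever $Z$ exceeds a fixed constant. By (15) and Gronwall's inequality, $Z$ is therefore bounded for all times:

$$\sum jn_j\exp\left[\varepsilon(j/L)^{1-\alpha}\right]\le C. \tag{19}$$

Equations (14) and (19) bound the moments $M_r=\sum j^rn_j$ from above, for $r\le1$ and $r\ge1$ respectively. They also show that at least half of the molecules lie in clusters with $cL\le j\le CL$, which gives matching lower bounds. We have proved the following.

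**Theorem 1.** *Assume (2) and (8). For every cooling schedule and at all times,*

$$\max_jf_j\asymp1/B,\qquad F\asymp B^{-(1-\alpha)/(2-\alpha)},\qquad M_r\asymp B^{(r-1)/(2-\alpha)}\quad(r\ge0), \tag{20}$$

*where $B$ is given by (9). The constants depend only on $\alpha$, $K$ and $r$.*

## 3. Results of the calculations

The configurational entropy used in [3] assigns $S_l$ to each monomer and $aS_{surf}$ to each unit of cluster surface:

$$S=n_1S_l+aS_{surf}\sum_{j\ge2}f_j. \tag{21}$$

For fixed positive $S_l$ and $aS_{surf}$, this is comparable with $F$. Moreover $S/F\to aS_{surf}$ as $B\to\infty$, since $n_1\le C/B$. By Theorem 1, the entropy and all the moments are comparable with those of the steady state in which $b$ is replaced by $B$. Equation (9) thus provides a fictive temperature in the sense of Tool [1].

For slow cooling the bounds can be replaced by exact limits. These involve the following problem for a density $n(s,x)$, with $x>0$ and $-\infty<s\le0$:

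$$\begin{gathered}\partial_sn=\partial_x(\partial_xf+kf),\qquad f=x^\alpha n,\qquad f(s,0)=\beta(s)=|s|^p,\\ k(s)=\beta(s)\Big/\int_0^\infty f\,dx,\qquad \int_0^\infty xn\,dx=1.\end{gathered} \tag{22}$$

For $p=0$ we mean $\beta=1$. There is no initial condition. Instead we call a weak solution *admissible* if it obeys the continuum forms of (13) and (19), which are stated in the Appendix. There we prove the following.

**Theorem 2.** *For every $0\le\alpha<1$ and $p\ge0$, problem (22) has exactly one admissible solution $n$.*

*Suppose that $g_j/j^\alpha\to1$. Consider a sequence of cooling schedules and initial states obeying (8) with a common $K$, and ending at times $\tau_f$. Suppose that there are numbers $b_g=L_g^\gamma\to\infty$ such that*

$$\tau_f/b_g\to\infty,\qquad b(\tau_f+b_gs)/b_g\to|s|^{-p}\quad\text{for each }s<0. \tag{23}$$

*Then for every continuous $\varphi$ on $[0,\infty)$ of at most polynomial growth,*

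$$L_g\sum_j\varphi(j/L_g)\,n_j(\tau_f+b_gs)\to\int_0^\infty\varphi(x)\,n(s,x)\,dx, \tag{24}$$

*uniformly on compact subsets of $s\le0$. If $p>0$, the final distribution satisfies*

$$\lim_{X\to0}X^{-\gamma}\int_0^Xx\,n(0,x)\,dx=0. \tag{25}$$

If $b$ diverges at $\tau_f$, the densities there are understood as limits. We write $\mathcal M_r(s)=\int x^rn\,dx$. These functions are positive and depend only on $\alpha$ and $p$.

Consider first a quench of monomers to a fixed large $b$, so that $B=\min(1+\tau,b)$. If $\tau/b\to0$, Theorem 1 shows that the clusters are much smaller than in the steady state. If $\tau/b\to\infty$, Theorem 2 with $p=0$ shows that the distribution has the same scaling limit as the steady state. In this sense the equilibration time, in the original units, is

$$t_{eq}=b/R=A/(g_1R^2). \tag{26}$$

Now take the temperature dependence proposed in [3],

$$R=R_{00}e^{-E_a/k_BT},\qquad b=b_0e^{E_0/k_BT},\qquad E_a,E_0>0,$$

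and let $T=T_0-qt$ fall to zero from a fixed $T_0$ with $b(T_0)\ge1$. The reduced time remaining at temperature $T$ is $I(T)/q$, where

$$I(T)=\int_0^TR\,dT'\sim(k_BT^2/E_a)R(T)\qquad(T\to0).$$

Define $T_g$ as the unique root of $I(T_g)=qb(T_g)$, and put $b_g=b(T_g)$. Then $T_g\to0$ as $q\to0$, and the scaled time is $s=-I(T)/I(T_g)$.

At fixed $s<0$, the asymptotic form of $I$ gives first $T/T_g\to1$, and then $R(T)/R(T_g)\to|s|$. Since $b\propto R^{-E_0/E_a}$, condition (23) holds with $p=E_0/E_a$. The equation for $T_g$ gives

$$k_BT_g\sim\frac{E_a+E_0}{\ln(1/q)},\qquad b_g\sim b_0^{1/(1+p)}\left(\frac{R_{00}k_BT_g^2}{E_a\,q}\right)^{p/(1+p)}. \tag{27}$$

By Theorem 2, the entropy and the mass-averaged cluster size $M_2$ at $T=0$ satisfy

$$S\sim aS_{surf}\,\mathcal M_\alpha(0)\,b_g^{-(1-\alpha)/(2-\alpha)},\qquad M_2\sim\mathcal M_2(0)\,b_g^{1/(2-\alpha)}. \tag{28}$$

In particular, the residual entropy obeys

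$$S\sim\mathrm{const}\times\left[q\ln^2(1/q)\right]^{\zeta},\qquad \zeta=\frac{1-\alpha}{2-\alpha}\,\frac{E_0}{E_a+E_0}. \tag{29}$$

For spheres with unactivated attachment, $\alpha=2/3$ and $E_0=E_a$. Then $\zeta=1/8$, and the frozen cluster size grows as $[q\ln^2(1/q)]^{-3/8}$.

## 4. Discussion

The steady-state entropy of this model vanishes at $T=0$, whereas a liquid cooled at a finite rate retains the entropy (28). The Appendix shows that the scaling solution follows the steady state as $s\to-\infty$. It departs from it when $s$ is of order unity, that is, within a range of order $k_BT_g^2/E_a$ around $T_g$. The size distribution therefore freezes even without the jamming of clusters invoked in [3]. Equation (27) has the logarithmic dependence on $q$ familiar from experiment [2], with the activation energy $E_a+E_0$.

A single fictive temperature gives the size of every moment, but it does not give the shape of the distribution. The scaling limit of a steady state is $f=\beta e^{-\mu x}$ with $\beta>0$, for which the limit in (25) equals $\beta/\gamma$. The glass is thus depleted of small clusters compared with every steady state. A similar depletion was predicted for living polymers after a temperature jump [17].

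Our results also bear on the suggestion in [3] that slower monomer diffusion may make weakly bound liquids fragile. For Arrhenius coefficients, the time (26) is Arrhenius for every $E_0>0$. If $R$ is Arrhenius and $A(T)$ is any bounded function for which $b\to\infty$, then $t_{eq}$ is at most a constant times $e^{2E_a/k_BT}$. A reduction of the attachment coefficient alone therefore cannot produce super-Arrhenius growth of this time. This statement concerns the size distribution, since the model does not define a viscosity.

The proofs allow arbitrary surface factors $g_j$ for small clusters, but they require the same ratio $A/R$ for all sizes. They do not cover system 2 of [3], in which dimers have their own activation energy, nor heating or coalescence. The amplitudes in (28) are uniquely determined by (22), but we have not found them in closed form.

## 5. Conclusions

We have extended the steady-state theory of cluster formation to arbitrary monotone cooling. The single functional (9) describes equilibrium, aging after a quench and freezing, with constants that do not depend on the schedule. For slow cooling, the distribution converges to a universal limit throughout the transition and down to zero temperature. This limit determines the glass temperature, the residual entropy and the frozen cluster size in terms of the attachment and detachment coefficients.

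## Appendix - The continuum limit

Here we prove Theorem 2. Integrals without limits are over $0<x<\infty$, and a prime denotes $\partial_x$. Let $G(s,x)=\int_x^\infty n$ and $\mathcal F=\int f$, so that $\int G=1$ and $k=\beta/\mathcal F$.

A non-negative $n$ with $\int xn=1$ is *admissible* if it has two properties. First, for every $\chi\in C_c^\infty[0,\infty)$,

$$\frac d{ds}\int\chi G=\int\chi'f+\beta\chi(0)-k\int\chi f \tag{A1}$$

holds in time-integrated form. Second, for some $C_0,\varepsilon_0>0$ and all $r<s\le0$,

$$f(s,\cdot)\le\beta(r)+\frac{C_0}{s-r},\qquad \int xn\exp\left\{\varepsilon_0\left[(1+|s|)^{p/\gamma}x\right]^{1-\alpha}\right\}\le C_0. \tag{A2}$$

On compact time intervals, (A2) and Jensen's inequality bound $\mathcal F$ above and away from zero. Constants may now also depend on $p$, $C_0$ and $\varepsilon_0$.

**Passage to the limit.** We work on a compact interval of $s$, on which (9) and (23) show that $B$ is comparable with $b_g$. Define

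$$\nu_s=L_g\sum n_j\delta_{j/L_g},\qquad [\chi]=L_g^{-1}\sum\chi(j/L_g)\,b_gf_j.$$

By (14), $\nu_s([0,X])\le CX^{1-\alpha}$. By (19), the tails of $\nu_s$ decay uniformly faster than any power. By (20), $[1]$ is bounded above and away from zero.

Using (5), introduce the signed measure

$$d\xi=\kappa(F+1/b)\,d\tau=dN+(b_g/b)\,ds.$$

Both $N$ and $1/(bF)$ are $O(1/L_g)$. By (15), the negative part of $\xi$ also has mass $O(1/L_g)$. The monotone functions $b_g/b$ converge boundedly to $\beta$ for $s<0$. Hence $\xi$ converges weakly to $\beta\,ds$, and

$$|\xi|([s,s'])\le C(s'-s)+O(1/L_g).$$

Apply (6) to $\phi_j=L_g\varphi(j/L_g)$, where $\varphi(x)=\int_0^x\chi$. Taylor's formula gives

$$d\!\int\varphi\,d\nu_s=\big\{[\chi']+O(L_g^{-1})\big\}\,ds-\Big\{\frac{[\chi]}{[1]}-\chi(0)+O(L_g^{-1})\Big\}\,d\xi. \tag{A3}$$

The increments of $\int\varphi\,d\nu_s$ are therefore at most $C|s-s'|+O(1/L_g)$. By the Arzelà–Ascoli and diagonal arguments, a subsequence converges locally uniformly in $s$ for a countable dense set of $\chi$. The bounds near zero and infinity extend this convergence to every $\varphi$ allowed in (24).

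Since $g_j/j^\alpha\to1$, (13) shows that the limit has a density satisfying the first bound of (A2). The second follows from (19), because (9) and (23) give $\limsup B/b_g\le C(1+|s|)^{-p}$. Also $[\chi]$, $[\chi']$ and $[1]$ converge uniformly to continuous limits, so (A3) becomes (A1).

Thus every subsequence has a further subsequence with an admissible limit. Schedules satisfying (23) exist for every $p$, as section 3 shows, so admissible solutions exist. To obtain (24), it remains to prove uniqueness.

**An energy inequality.** We compare solutions through their tails $G$, as is done for the discrete equations in [18]. Let $f$ and $\tilde f$ have unit mass and satisfy (A1) with boundary values $\beta$ and $\tilde\beta$. Suppose that both are bounded and that their moments $\int xn\exp(\varepsilon_1x^{1-\alpha})$ are bounded. Then $u=G-\tilde G$ satisfies $\int u=0$ and $f-\tilde f=-x^\alpha u'$, and

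$$\frac d{ds}\int\chi u=-\int x^\alpha u'\chi'+k\int x^\alpha u'\chi-(k-\tilde k)\int\chi\tilde f+(\beta-\tilde\beta)\chi(0). \tag{A4}$$

Let $w=e^{\Omega}$, where $\Omega$ is Lipschitz and non-decreasing, $\Omega(0)=0$, and $w\le C\exp(\varepsilon_1x^{1-\alpha}/2)$. Our assumptions make $u$ bounded in the Hilbert space with squared norm $\int[x^\alpha u'^2+(1+x^\alpha)u^2]w$. Smooth compactly supported functions on $[0,\infty)$ are dense in this space. By (A4), $\partial_su$ is bounded in its dual, with $L^2(w)$ as the pivot space.

Under these conditions the Lions–Magenes lemma [19] states that $Q=\int u^2w$ is absolutely continuous, with $\frac12dQ/ds$ given by (A4) for $\chi=uw$. Put $v=u\sqrt w$. Integration by parts shows that $\int x^\alpha vv'\le0$, and $k\ge0$, so

$$\frac12\frac{dQ}{ds}\le-\int x^\alpha v'^2-\frac14\int x^\alpha\Omega'(2k-\Omega')v^2-(k-\tilde k)\int uw\tilde f+(\beta-\tilde\beta)v(0). \tag{A5}$$

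The Cauchy–Schwarz inequality also gives

$$|\mathcal F-\tilde{\mathcal F}|^2=\Big|\int x^\alpha u'\Big|^2\le2\int\frac{x^\alpha}{w}\ \int x^\alpha(v'^2+\Omega'^2v^2). \tag{A6}$$

**Contraction in the remote past.** The function $f_*=\beta_*e^{-x}$, with $\beta_*=1/\Gamma(\gamma)$, is a stationary solution of unit mass with $k=1$. Given $s_0\le-1$, define $\mu=\mu(s_0)$ by $\mu^\gamma=\beta(s_0)/\beta_*$. Replace an admissible solution $f$ by

$$\mu^{-\gamma}f(s_0+\mu^{-\gamma}\sigma,\ x/\mu).$$

This rescaling preserves the mass and the form of (A1), with $\sigma$ as the time. We keep the same letters for the rescaled quantities. By (A2), as $s_0\to-\infty$, uniformly for bounded $\sigma$,

$$\beta\to\beta_*,\qquad f\le\beta_*+o(1),\qquad \int xn\,e^{\varepsilon_1x^{1-\alpha}}\le C,\qquad \mathcal F\ge c, \tag{A7}$$

with a fixed $\varepsilon_1\le1/2$.

Among functions with $0\le f\le\bar f$ and $\int x^{1-\alpha}f=1$, the integral $\int f$ is largest when $f=\bar f$ on $[0,X]$ and zero elsewhere, with $\bar fX^\gamma=\gamma$. Hence $k\ge\Gamma(1+\gamma)^{-1/\gamma}-o(1)$. Log-convexity gives $\Gamma(1+\gamma)\le2^{\gamma/2}$, so for $s_0$ sufficiently negative

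$$k\ge2/3. \tag{A8}$$

This bound does not require the solution to be close to equilibrium.

Choose $\Omega'=1$ for $x<H$ and $\Omega'=\eta x^{-\alpha}$ for $x>H$, where $\eta=(1-\alpha)\varepsilon_1/2$ and $H\ge1$ will be fixed shortly. By (A8), the first two terms on the right of (A5) add up to at most $-\mathcal D$, where

$$\mathcal D=\int x^\alpha v'^2+\frac1{12}\int x^\alpha\Omega'v^2.$$

We have $x^\alpha\Omega'\ge\eta$ for $x\ge1$, and

$$|v(x)-v(y)|^2\le C\mathcal D\,|x^{1-\alpha}-y^{1-\alpha}|. \tag{A9}$$

Since $\Omega'\ge\min(1,\eta x^{-\alpha})$, the integral $\int x^\alpha/w$ is bounded independently of $H$. Together with (A6) and (A7), these facts give

$$Q+v(0)^2\le C\mathcal D,\qquad |k-\tilde k|\le C\big(\mathcal D^{1/2}+|\beta-\tilde\beta|\big), \tag{A10}$$

with constants independent of $H$.

The non-local term in (A5) is controlled by conservation of mass. Since $\int u=0$, and $we^{-x}\le1$ with equality on $[0,H]$,

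$$\Big|\int uwf_*\Big|=\beta_*\Big|\int_H^\infty u\,(we^{-x}-1)\Big|\le C\mathcal D^{1/2}\Big(\int_H^\infty\frac1w\Big)^{1/2}.$$

The last factor tends to zero as $H\to\infty$. By (A5), (A10) and Young's inequality, we can therefore fix $H$ large and $\delta>0$ small so that

$$\Big|\int uw(\tilde f-f_*)\Big|\le\delta\mathcal D^{1/2}\quad\Longrightarrow\quad\frac{dQ}{d\sigma}\le-cQ+C(\beta-\tilde\beta)^2. \tag{A11}$$

We use (A11) twice. First take $\tilde f=f_*$, on an interval $-\Theta\le\sigma\le1$. By (A7), $Q(-\Theta)\le C$, so $Q\le Ce^{-c\Theta}+o(1)$ on $[0,1]$. As $\Theta$ is arbitrary, the rescaled tail of every admissible solution tends to that of $f_*$ in $L^2(w)$ as $s_0\to-\infty$, uniformly for $0\le\sigma\le1$. Since the rescaled $f$ is bounded, it also tends to $f_*$ weakly-$*$.

Next let $f$ and $\tilde f$ be any two admissible solutions. By (A9) and (A10), the functions $v$ with $\mathcal D\le1$ are bounded in $L^2$ and form a relatively compact subset of $C[0,X]$ for each $X$. By (A7), $\int_X^\infty w(\tilde f-f_*)^2$ is uniformly small for large $X$. The weak convergence just proved therefore gives

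$$\sup_{\mathcal D\le1}\Big|\int v\sqrt w\,(\tilde f-f_*)\Big|\to0.$$

Hence there is an $s_1$ such that the hypothesis of (A11) holds for all $s_0\le s_1$ and $0\le\sigma\le1$. Now $\beta=\tilde\beta$, so $Q(\sigma)\le e^{-c\sigma}Q(0)$.

Return to the unscaled variables and put $W(s)=\int u(s,x)^2\,w(\mu(s)x)\,dx$. The weight is non-increasing in $s$, and $\mu(s)$ is bounded below for $s\le-1$. Applying the last inequality on successive time intervals gives

$$W(s)\le e^{-c(s-s_0)}W(s_0)\le Ce^{-c(s-s_0)}|s_0|^{p/\gamma},\qquad s_0\le s\le s_1.$$

Letting $s_0\to-\infty$, we find that the two solutions agree for $s\le s_1$.

**Uniqueness up to the final time.** On $[s_1,0]$, use (A5) without rescaling, with $\Omega'=\frac12(1-\alpha)\varepsilon_0\min(1,x^{-\alpha})$. Then $x^\alpha\Omega'^2$ and $\int w\tilde f^2$ are bounded. With $P=\int x^\alpha v'^2$, inequalities (A5) and (A6) give

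$$\tfrac12\,dQ/ds\le-P+CQ+C(P+Q)^{1/2}Q^{1/2}\le CQ.$$

Since $Q(s_1)=0$, the solutions agree up to $s=0$. This proves uniqueness, and hence (24).

**Depletion of the small clusters.** Let $p>0$, $0<X\le1$ and $-1\le s\le0$. Set

$$\theta=X^\gamma-s,\qquad \varphi(s,x)=x\,\theta^{-1-1/\gamma}\exp\left[-x^\gamma/(\gamma^2\theta)\right].$$

Differentiation shows that $\partial_s\varphi+x^\alpha\varphi''=0$ and $\int|\varphi'|=C/\theta$. By approximation, (A1) extends to the time-dependent test function $\chi=\varphi'$. On this interval $f\le C$, $\beta\le\theta^p$ and $k\le C\theta^p$, so

$$\frac d{ds}\int\varphi n=\beta\theta^{-1-1/\gamma}-k\int\varphi'f\le\theta^{p-1-1/\gamma}+C\theta^{p-1}.$$

At $s=-1$ we have $\int\varphi n\le1$. At $s=0$ we have $\varphi\ge cxX^{-\gamma-1}$ for $x\le X$. Therefore

$$X^{-\gamma}\int_0^Xx\,n(0,x)\,dx\le CX\Big(1+\int_{X^\gamma}^2\theta^{p-1-1/\gamma}\,d\theta\Big).$$

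The right side tends to zero with $X$. This proves (25) and completes the proof of Theorem 2.

## References

[1] A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946).

[2] C. T. Moynihan, A. J. Easteal, J. Wilder and J. Tucker, J. Phys. Chem. **78**, 2673 (1974).

[3] V. Halpern, *Rate equations for cluster formation in supercooled liquids*, arXiv:cond-mat/0307194.

[4] J. M. Ball, J. Carr and O. Penrose, Commun. Math. Phys. **104**, 657 (1986).

[5] P.-E. Jabin and B. Niethammer, J. Differential Equations **191**, 518 (2003).

[6] J. A. Cañizo and B. Lods, J. Differential Equations **255**, 905 (2013).

[7] J. A. Cañizo, A. Einav and B. Lods, Anal. PDE **10**, 1663 (2017).

[8] J. C. Neu, J. A. Cañizo and L. L. Bonilla, Phys. Rev. E **66**, 061406 (2002).

[9] J. G. Conlon and A. Schlichting, *A non-local problem for the Fokker–Planck equation related to the Becker–Döring model*, arXiv:1711.00782.

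[10] C. Eichenberg and A. Schlichting, Commun. Partial Differential Equations **46**, 498 (2021).

[11] Y. Farjoun, *Creation of clusters via a thermal quench*, arXiv:0810.3249.

[12] J. J. Brey and A. Prados, Phys. Rev. B **49**, 984 (1994).

[13] P. L. Krapivsky, *Slow cooling of an Ising ferromagnet*, arXiv:1001.0741.

[14] Priyanka, S. Chatterjee and K. Jain, *Slow quench dynamics in classical systems: kinetic Ising model and zero-range process*, arXiv:2011.05251.

[15] G. Biroli, L. F. Cugliandolo and A. Sicilia, *Kibble–Zurek mechanism and infinitely slow annealing through critical points*, arXiv:1001.0693.

[16] J. Nash, Amer. J. Math. **80**, 931 (1958).

[17] B. O'Shaughnessy and D. Vavylonis, Phys. Rev. Lett. **90**, 118301 (2003).

[18] P. Laurençot and S. Mischler, J. Stat. Phys. **106**, 957 (2002).

[19] R. Temam, *Navier–Stokes Equations* (North-Holland, 1977), Chapter III, Lemma 1.2.
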